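\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}(\mathcal{H})}
\newcommand{\SL}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The 3D NLSE with surface--concentrated nonlinearity]{Global well--posedness beyond the energy--critical power for the three--dimensional NLS equation with surface--concentrated nonlinearity}
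\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the NLS equation in $\R^3$ with the nonlinearity $|\psi|^{2\sigma}\psi$ concentrated on a smooth compact surface. We prove strong local well--posedness for every $\sigma>0$. In the defocusing case we prove global well--posedness for data of any size whenever $\sigma<2$, both in the operator domain and in the energy space. The range known so far, for the sphere, was $1/2\leq\sigma<4/5$. The new one contains the energy--critical power $\sigma=1$ and the energy--supercritical powers $1<\sigma<2$. If the surface is a plane, global well--posedness holds for every power.
\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger equations with concentrated nonlinearity describe waves in a medium whose nonlinear response is confined to a thin defect. When the defect is a point, the dynamics reduces to an integral equation in time, and the Cauchy problem is well understood (e.g., \cite{AT,CCT,HKV} and the review \cite{T}). When the defect is a surface $\Sigma\subset\R^3$, the model reads
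\begin{equation}\label{eq-nls}
\left\{
\begin{array}{ll}
 i\,\partial_t\psi=-\Delta\psi+\beta|\psi|^{2\sigma}\psi\,\delta_\Sigma & \text{in}\quad\R\times\R^3,\\[.1cm]
 \psi(0,\cdot)=\psi_0 & \text{in}\quad\R^3,
\end{array}
\right.
\qquad\beta\in\R,\quad\sigma>0,
\end{equation}
and much less is known. For flat $\Sigma$ the scaling--critical Sobolev exponent is $\frac32-\frac1{2\sigma}$. Thus \eqref{eq-nls} is energy--critical for $\sigma=1$ and energy--supercritical for $\sigma>1$.

The study of \eqref{eq-nls} was started by Finco, Tentarelli and Teta \cite{FTT}, for $\Sigma=\mathbb S^2$. They proved strong local well--posedness for $\sigma\geq1/2$. They also proved that the solution is global if the datum is small, or if $\beta>0$ and $\sigma<4/5$. More recently, Chen and Huang \cite{CH} treated the cubic equation. They obtained defocusing global well--posedness in $H^1$ for a line or a circle in $\R^2$, and for \emph{radial} data and a sphere in higher dimension, as well as local well--posedness for a hyperplane. The related problem in a half--space with a nonlinear Neumann condition has been studied, up to the mass--critical power, by Garofalo and Staffilani \cite{GaSt}. To our knowledge, no global result was available in $\R^3$ for general large data and $\sigma\geq4/5$.

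In this paper we remove the lower bound on $\sigma$, raise the upper bound from $4/5$ to $2$, and replace the sphere by an arbitrary smooth compact surface. The upper bound thus crosses the energy--critical threshold. This is in contrast with the standard defocusing NLS equation, for which supercritical powers may produce blow--up (see \cite{MRRS} and, in dimension three, \cite{BCGS}).

\subsection{The linear case}

Unless otherwise stated, $\Sigma$ is a smooth compact embedded surface without boundary. We denote by $\gamma$ the trace on $\Sigma$, and we set $\gamma^*g:=g\,\delta_\Sigma$ and $U_t:=e^{it\Delta}$. The linear problem underlying \eqref{eq-nls} is
\begin{equation}\label{eq-lin}
 i\,\partial_tw=-\Delta w+\gamma^*f,\qquad w(0)=w_0.
\end{equation}
As we recall in Section \ref{sec-basics}, the trace of its solution is
\[
 \gamma w=\gamma U_tw_0-\SL f,
\]
where $\SL$ is the Fourier multiplier in time whose symbol is the single layer operator $S(\omega)=\gamma(-\Delta-\omega-i0)^{-1}\gamma^*$. In the notation of \cite{FTT}, $\SL=i\Lambda$. The imaginary part of $S(\omega)$ is nonnegative. Our results come from the fact that its real part is nonnegative as well, up to a remainder due to curvature.

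\subsection{Setting and main results}

Let $\nu(z):=\beta|z|^{2\sigma}z$ and define
\[
 \h u:=-\Delta u+\gamma^*\nu(\gamma u),\qquad
 \D:=\big\{u\in H^1(\R^3):\gamma u\in H^{3/2}(\Sigma),\ \h u\in L^2(\R^3)\big\}.
\]
Equivalently, $u=\phi-(1-\Delta)^{-1}\gamma^*\nu(\gamma u)$ with $\phi\in H^2(\R^3)$ and $\gamma u\in H^{3/2}(\Sigma)$, which is the domain used in \cite{FTT}. A \emph{strong solution} on an interval $I$ is a function
\[
 \psi\in C^1\big(I,L^2(\R^3)\big)\cap C^0\big(I,H^1(\R^3)\big),\qquad\text{with}\quad q:=\gamma\psi\in C^0\big(I,H^{3/2}(\Sigma)\big),
\]
such that $i\partial_t\psi=\h\psi$. The function $q$ is called the \emph{charge}. Mass and energy are
\[
 M[u]:=\|u\|_{L^2(\R^3)}^2,\qquad E[u]:=\|\nabla u\|_{L^2(\R^3)}^2+\frac{\beta}{\sigma+1}\|\gamma u\|_{L^{2\sigma+2}(\Sigma)}^{2\sigma+2}.
\]

\begin{thm}[Local Well--Posedness]\label{thm-local}
Let $\beta\in\R$, $\sigma>0$ and $\psi_0\in\D$. Then:
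\begin{itemize}
\item[(i)] \eqref{eq-nls} has a unique maximal strong solution, defined on an interval $(-T_*,T^*)\ni0$, and if $T^*<+\infty$ then $q$ is unbounded on $[0,T^*)\times\Sigma$;
\item[(ii)] $M[\psi(t)]$ and $E[\psi(t)]$ do not depend on $t$.
\end{itemize}
\end{thm}

\begin{thm}[Global Well--Posedness]\label{thm-global}
Let $\beta>0$ and $\psi_0\in\D$.
\begin{itemize}
\item[(i)] If $0<\sigma<2$, then $T_*=T^*=+\infty$. Moreover, for every $E_0>0$ there exists $C=C(E_0,\beta,\sigma,\Sigma)$ such that any two strong solutions with energy at most $E_0$ satisfy, for all $t\in\R$,
\begin{equation}\label{eq-lip}
 \|\psi(t)-\widetilde\psi(t)\|_{L^2}\leq Ce^{C|t|}\|\psi_0-\widetilde\psi_0\|_{L^2},\qquad
 \|\h\psi(t)\|_{L^2}\leq Ce^{C|t|}\|\h\psi_0\|_{L^2}.
\end{equation}
\item[(ii)] For any $\sigma>0$, if $T^*<+\infty$, then $\sup_{0\leq t<T^*}|q(t,\cdot)|\notin L^s(\Sigma)$ for every $s>3\sigma$.
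\end{itemize}
\end{thm}

The \emph{energy space} is $\X:=\{u\in H^1(\R^3):\gamma u\in L^{2\sigma+2}(\Sigma)\}$, with its natural norm. It coincides with $H^1(\R^3)$ when $\sigma\leq1$.

\begin{thm}[Energy Space]\label{thm-energy}
Let $\beta>0$ and $0<\sigma<2$. Then $\D$ is dense in $\X$, and the flow of Theorem \ref{thm-global} has a unique continuous extension $\R\times\X\to\X$. This extension is a one--parameter group, preserves mass and energy, and satisfies the first estimate in \eqref{eq-lip}. Its orbits solve \eqref{eq-nls} in the sense of distributions.
\end{thm}

\begin{thm}[Flat Case]\label{thm-flat}
Let $\Sigma=\R^2\times\{0\}$ and $\beta>0$. Then Theorem \ref{thm-local}, item (i) of Theorem \ref{thm-global} and Theorem \ref{thm-energy} hold for \emph{every} $\sigma>0$, with the constant $4\sigma+5$ in place of $Ce^{C|t|}$.
\end{thm}

\begin{rem}
Uniqueness in Theorem \ref{thm-energy} refers to limits of strong solutions. We do not claim uniqueness among all weak solutions of finite energy.
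\end{rem}

Let us describe the strategy. The difference $w$ of two solutions solves \eqref{eq-lin} with $f=\nu(q)-\nu(\widetilde q)$. If $\beta>0$, the values of $f\,\overline{\gamma w}$ lie in a sector around the positive real axis, of half--opening less than $\pi/2$. If $\Re\SL\geq0$, as happens for a plane, this fact alone gives a Lipschitz bound in $L^2$ which does not involve the size of the solutions. Applied to time translations, it bounds $\partial_t\psi$, and hence the charge.

On a curved surface $\Re\SL\geq0$ may fail, since a wave can leave $\Sigma$ and hit it again. We show that the defect can be absorbed as soon as $\sup_t|q|\in L^s(\Sigma)$ for some $s>3\sigma$ (the scale--invariant exponent would be $4\sigma$). In turn, the Lipschitz bound and the energy yield $\sup_t|q|\in L^s(\Sigma)$ for every $s<2\sigma+2$. The two estimates close when $\sigma<2$.

Some of these ideas have precedents. The closest one for our use of the defocusing sign is the inequality between the nonlinear and the linear flow found by Harrop-Griffiths, Killip and Visan \cite{HKV} for the one--dimensional point model. Positive boundary operators are combined with monotone boundary conditions in the numerical analysis of wave scattering (e.g., \cite{BR}). Sign properties of the single layer operator are known for planar screens \cite{CWH} and, by localization, for complex wave numbers \cite{BT}. Obtaining $H^2$ bounds from $\partial_t\psi$ goes back to Kato \cite{K87}.

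Finally, the authors of \cite{FTT} suggest that defocusing solutions should be global for every power. We prove this for the plane only. For compact surfaces, including the sphere, the case $\sigma\geq2$ remains open, and we do not know whether the threshold $2$ is due to the method.

\subsection{Organization of the paper}

\begin{itemize}
\item Section \ref{sec-basics} collects the basic facts on the single layer operator and on \eqref{eq-lin}.
\item Section \ref{sec-prel} contains the main tools: the almost positivity of $\Re S(\omega)$ (Proposition \ref{prop-pos}), the stability estimate (Proposition \ref{prop-stab}) and two lemmas on the nonlinearity.
\item Sections \ref{sec-local} and \ref{sec-cons} prove items (i) and (ii) of Theorem \ref{thm-local}.
\item Section \ref{sec-global} proves Theorems \ref{thm-global}, \ref{thm-energy} and \ref{thm-flat}.
\end{itemize}
Appendix \ref{app} contains the proof of Proposition \ref{prop-pos}.

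\section{Basics of analysis on $\Sigma$}\label{sec-basics}

Scalar products are linear in the first entry, and $\|\cdot\|$ is the $L^2$--norm on $\R^3$, $\Sigma$ or $\R\times\Sigma$, according to the context. We write $\|\cdot\|_p$ for the norm of $L^p(\Sigma)$ and $\|\cdot\|_{p\to s}$ for operator norms on $\Sigma$. We also set $\la\omega\ra:=(1+\omega^2)^{1/2}$ and
\[
 \widehat f(\omega):=(2\pi)^{-1/2}\int_\R e^{i\omega t}f(t)\,dt,\qquad D_hf(t):=f(t+h)-f(t).
\]

\subsection{The single layer operator}

For $\Im z\geq0$, let $S(z)$ be the operator on $\Sigma$ with kernel
\[
 \frac{e^{i\sqrt z\,r}}{4\pi r},\qquad r:=|x-y|,\qquad\Im\sqrt z\geq0.
\]
Here $\sqrt z\geq0$ for $z\geq0$. The map $z\mapsto S(z)$ is norm continuous on $L^2(\Sigma)$, and $S(z)=\gamma(-\Delta-z)^{-1}\gamma^*$ for $z\notin[0,+\infty)$. In particular, $S(\omega)\geq0$ for $\omega\leq0$. For $\omega=k^2$, $k>0$, the self--adjoint operators $\Re S(\omega)$ and $\Im S(\omega)$ have kernels $\cos(kr)/4\pi r$ and $\sin(kr)/4\pi r$. Hence the unitary Fourier transform of $\R^3$, denoted by $\mathfrak F$, satisfies
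\begin{equation}\label{eq-im}
 \int_{|\xi|=k}|\mathfrak F\gamma^*g|^2\,dS(\xi)=\frac{2k}{\pi}\,\la\Im S(k^2)g,g\ra,
\end{equation}
and $\Im S(\omega)\geq0$.

We use two known facts. First, $S(-1)$ is a pseudodifferential operator of order $-1$ (e.g., \cite[Chapter 7, \S11]{Ta}), so that
\begin{equation}\label{eq-order}
 S(-1):H^s(\Sigma)\to H^{s+1}(\Sigma)\quad\text{is bounded for all }s\geq0.
\end{equation}
Second, Galkowski and Smith \cite[Theorem 2]{GS} proved that, for a compact $C^{1,1}$ hypersurface and $\Im z\geq0$, one has $\|S(z)\|_{2\to2}\leq C(2+|z|)^{-1/4}\log(2+|z|)$. We only need the consequence
\begin{equation}\label{eq-GS}
 \|S(z)\|_{2\to2}\leq C(1+|z|)^{-1/5}.
\end{equation}
Thus $\widehat{\SL f}(\omega):=S(\omega)\widehat f(\omega)$ defines a bounded operator on $L^2(\R\times\Sigma)$.

\subsection{The linear problem with a source on $\Sigma$}

We say that $w\in C^0([0,T],L^2(\R^3))$ has \emph{trace} $\eta\in L^2((0,T)\times\Sigma)$ if, for all $\vartheta\in C_0^\infty(0,T)$, the function $\int\vartheta w\,dt$ belongs to $H^1(\R^3)$ and has trace $\int\vartheta\eta\,dt$. For $w\in C^0([0,T],H^1(\R^3))$ this is the usual trace. Sources defined on $(0,T)$ are always extended by zero, and we set
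\[
 \Phi f:=\int_\R U_{-s}\gamma^*f(s)\,ds .
\]

\begin{lem}\label{lem-lin}
Let $T>0$, $w_0\in L^2(\R^3)$ and $f\in L^2((0,T)\times\Sigma)$.
\begin{itemize}
\item[(i)] One has
\begin{equation}\label{eq-Phi}
 \|\Phi f\|^2=2\Im\la\SL f,f\ra .
\end{equation}
Moreover, $\Phi$ extends to a bounded operator $L^2(\R\times\Sigma)\to L^2(\R^3)$, and
\begin{equation}\label{eq-smooth}
 \int_\R\la\omega\ra^{1/5}\|\widehat{\Phi^*w_0}(\omega)\|^2\,d\omega\leq C\|w_0\|^2 .
\end{equation}
\item[(ii)] Problem \eqref{eq-lin} has a unique distributional solution in $L^\infty((0,T),L^2(\R^3))$, namely
\[
 w(t)=U_t\big(w_0-i\Phi(\mathbf 1_{(0,t)}f)\big).
\]
It is continuous in $L^2(\R^3)$, and its trace is the restriction to $(0,T)$ of $\Phi^*w_0-\SL f$.
\item[(iii)] If $T\leq1$, then $\|\SL f\|\leq CT^{1/10}\|f\|$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\mathfrak F\Phi f(\xi)=\sqrt{2\pi}\,\mathfrak F\big[\gamma^*\widehat f(|\xi|^2)\big](\xi)$. Polar coordinates and \eqref{eq-im} give \eqref{eq-Phi}. The rest of (i) follows from \eqref{eq-GS} by density and duality.

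The formula for $w$ is Duhamel's formula in $H^{-2}(\R^3)$, and continuity follows from (i). If $w_0\in H^1(\R^3)$, then $\Phi^*w_0=\gamma U_tw_0$ by duality. By density, $\Phi^*w_0$ is the trace of $U_tw_0$ for every $w_0\in L^2(\R^3)$. Let now $w_0=0$, and define $w$ on $\R$ by the same formula, with $w=0$ for $t<0$. For $\ep>0$, the Fourier transform of $e^{-\ep t}w$ is
\[
 -(-\Delta-\omega-i\ep)^{-1}\gamma^*\widehat f(\omega+i\ep).
\]
This function has values in $H^1(\R^3)$, polynomial growth in $\omega$, and trace $-S(\omega+i\ep)\widehat f(\omega+i\ep)$. Testing against $\vartheta e^{\ep t}$ and letting $\ep\to0$ shows that $w$ has trace $-\SL f$.

For (iii), use \eqref{eq-GS}, together with $\|\widehat f(\omega)\|^2\leq T\|f\|^2$ for $|\omega|\leq T^{-1/2}$ and Plancherel's theorem for $|\omega|>T^{-1/2}$.
\end{proof}

\section{Preliminary results}\label{sec-prel}

Throughout this section we fix
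\begin{equation}\label{eq-exp}
 m\in\Big(\frac32,2\Big),\qquad p:=\frac{2m}{m-1}\in(4,6),\qquad c:=\frac1p-\frac16\in\Big(0,\frac1{12}\Big).
\end{equation}
Note that the conjugate exponent $p'$ satisfies $2/p'=1+1/m$.

\subsection{The real part of the single layer operator}

\begin{prop}\label{prop-pos}
There is a decomposition $\Re S(\omega)=P(\omega)+Q(\omega)$, $\omega\in\R$, piecewise continuous in $\omega$, such that
\[
 P(\omega)\geq0\ \text{ on }L^2(\Sigma),\qquad\|P(\omega)\|_{2\to2}+\|Q(\omega)\|_{p'\to p}\leq C\la\omega\ra^{-c}.
\]
\end{prop}

The proof is given in Appendix \ref{app}.

\subsection{A stability estimate}

\begin{prop}\label{prop-stab}
Let $L\geq1$. There exist $\ep_0,C>0$, depending only on $L$, $m$ and $\Sigma$, with the following property. Let $T\leq1$, let $w$ solve \eqref{eq-lin} with $f\in L^2((0,T)\times\Sigma)$, let $\eta$ be its trace, and set $d:=\Re(f\overline\eta)$. Assume that
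\begin{equation}\label{eq-hyp}
 |f||\eta|\leq Ld,\qquad|f|^2\leq V(x)\,d\qquad\text{a.e. in }(0,T)\times\Sigma,
\end{equation}
where $V\geq0$ is independent of time and $T^{c/2}\|V\|_m\leq\ep_0$. Then
\begin{gather}
 \sup_{0\leq t\leq T}\|w(t)\|\leq(3+4L)\|w_0\|,\qquad\int_0^T\!\!\int_\Sigma d\leq C\|w_0\|^2,\label{eq-stab1}\\
 \int_0^{T-h}\|D_h\eta(t)\|^2\,dt\leq Ch^c\|w_0\|^2,\qquad\forall h\in(0,T).\label{eq-stab2}
\end{gather}
\end{prop}

\begin{proof}
Note that $d\geq0$, and set
\[
 \mathcal I:=\int_0^T\!\!\int_\Sigma d,\qquad
 \mathcal P:=\int_\R\la P(\omega)\widehat f,\widehat f\,\ra\,d\omega\geq0,\qquad
 \mathcal E:=\int_\R\la\omega\ra^{-c}\|\widehat f(\omega)\|_{p'}^2\,d\omega .
\]
We divide the proof in three steps.

\emph{Step (i): the remainder.} Let $F(x):=\|f(\cdot,x)\|_{L^2(\R)}$. By \eqref{eq-hyp}, $F^2\leq V\int_0^Td\,dt$, so H\"older's inequality gives $\|F\|_{p'}^2\leq\|V\|_m\mathcal I$. Since $p'\leq2$, Minkowski's inequality and Plancherel's theorem give $\int\|\widehat f(\omega)\|_{p'}^2d\omega\leq\|F\|_{p'}^2$. Moreover, $|\widehat f(\omega,x)|^2\leq TF(x)^2/2\pi$. Splitting the integral at $|\omega|=T^{-1/2}$, we find
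\begin{equation}\label{eq-E}
 \mathcal E\leq(T^{1/2}+T^{c/2})\|V\|_m\mathcal I\leq2\ep_0\mathcal I .
\end{equation}
By Proposition \ref{prop-pos}, we can thus fix $\ep_0\leq1$ so that $\Re\la\SL f,f\ra\geq\mathcal P-\mathcal I/2$.

\emph{Step (ii): proof of \eqref{eq-stab1}.} By Lemma \ref{lem-lin},
\begin{equation}\label{eq-pair}
 \la\eta,f\ra+\la\SL f,f\ra=\la w_0,\Phi f\ra .
\end{equation}
We have $\Re\la\eta,f\ra=\mathcal I$ and $|\Im\la\eta,f\ra|\leq L\mathcal I$. In view of \eqref{eq-Phi}, the real and imaginary parts of \eqref{eq-pair} give
\[
 \tfrac12\mathcal I+\mathcal P\leq\|w_0\|\|\Phi f\|,\qquad\tfrac12\|\Phi f\|^2\leq\|w_0\|\|\Phi f\|+L\mathcal I .
\]
Therefore
\begin{equation}\label{eq-bounds}
 \|\Phi f\|\leq(2+4L)\|w_0\|,\qquad\mathcal I+\mathcal P\leq C\|w_0\|^2 .
\end{equation}
In particular, $\|w(T)\|\leq(3+4L)\|w_0\|$. The same argument applies on every interval $(0,t)$ with $t\leq T$.

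\emph{Step (iii): proof of \eqref{eq-stab2}.} A nonnegative operator $B$ satisfies $\|Bg\|^2\leq\|B\|\la Bg,g\ra$. We apply this to $P(\omega)$ and to $\Im S(\omega)$. Since $L^p(\Sigma)\subset L^2(\Sigma)$, we obtain
\[
 \la\omega\ra^c\|S(\omega)g\|^2\leq C\Big(\la P(\omega)g,g\ra+\la\Im S(\omega)g,g\ra+\la\omega\ra^{-c}\|g\|_{p'}^2\Big).
\]
Take $g=\widehat f(\omega)$ and integrate in $\omega$. By \eqref{eq-Phi}, \eqref{eq-E} and \eqref{eq-bounds}, the right hand side is at most $C\|w_0\|^2$. Together with \eqref{eq-smooth}, this shows that the extension $\widetilde\eta:=\Phi^*w_0-\SL f$ of $\eta$ satisfies
\[
 \int_\R\la\omega\ra^c\|\widehat{\widetilde\eta}(\omega)\|^2\,d\omega\leq C\|w_0\|^2 .
\]
The claim follows from $|e^{-i\omega h}-1|^2\leq4|\omega h|^c$.
\end{proof}

\subsection{The truncated nonlinearity and the regularity of the trace}

For $R\in(0,+\infty]$ we define
\begin{gather*}
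 \nu_R(z):=\beta\min(|z|,R)^{2\sigma}z,\qquad W_R(z):=\min(|z|,R)^\sigma|z|,\qquad N_R(z):=2\int_0^{|z|}\nu_R(s)\,ds,\\
 \h_Ru:=-\Delta u+\gamma^*\nu_R(\gamma u),\qquad E_R[u]:=\|\nabla u\|^2+\int_\Sigma N_R(\gamma u).
\end{gather*}
If $R<+\infty$, then $\nu_R$ is globally Lipschitz. If $|\gamma u|\leq R$, then $\h_Ru=\h u$ and $E_R[u]=E[u]$. From now on, $L:=2\sigma+1$.

\begin{lem}\label{lem-alg}
Let $\beta>0$ and $a,b\in\C$. Set $\eta:=a-b$, $f:=\nu_R(a)-\nu_R(b)$ and $d:=\Re(f\overline\eta)$. Then
\begin{gather*}
 |f||\eta|\leq Ld,\qquad|f|^2\leq\beta L^2\min\big(\max(|a|,|b|),R\big)^{2\sigma}d,\\
 \beta|W_R(a)-W_R(b)|^2\leq(\sigma+1)^2d .
\end{gather*}
Moreover, $|\nu_R(a)||a|=\beta W_R(a)^2\leq(\sigma+1)N_R(a)$.
\end{lem}

\begin{proof}
Let $v(z):=\beta\min(|z|,R)^{2\sigma}$, and let $\overline v$ be the average of $v$ on the segment $[b,a]$. Outside the circle $|z|=R$, the real differential of $\nu_R$ is symmetric, with eigenvalues in $[v,Lv]$, and $\beta|\nabla W_R|^2\leq(\sigma+1)^2v$. Integrating along the segment, we get
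\[
 d\geq\overline v|\eta|^2,\qquad|f|\leq L\overline v|\eta|,\qquad\beta|W_R(a)-W_R(b)|^2\leq(\sigma+1)^2\overline v|\eta|^2 .
\]
These imply the first three claims. The last one follows from $\nu_R(s)\geq(s/|a|)^{2\sigma+1}\nu_R(|a|)$ for $0\leq s\leq|a|$.
\end{proof}

\begin{lem}\label{lem-ell}
\begin{itemize}
\item[(i)] Let $R<+\infty$. If $u\in C^0(I,H^1(\R^3))$ and $\h_Ru\in C^0(I,L^2(\R^3))$, then $\gamma u\in C^0(I,H^{3/2}(\Sigma))$. In particular, if $u\in H^1(\R^3)$ has bounded trace and $\h u\in L^2(\R^3)$, then $u\in\D$.
\item[(ii)] Let $\beta>0$, $R\leq+\infty$ and $u\in H^1(\R^3)$, with $u\in\X$ if $R=+\infty$. If $\h_Ru\in L^2(\R^3)$, then
\[
 \|\gamma u\|_\infty\leq C\|\h_Ru+u\|,
\]
where $C$ is an absolute constant.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $F:=\nu_R(\gamma u)$ and $\phi:=(1-\Delta)^{-1}(\h_Ru+u)\in C^0(I,H^2(\R^3))$. Then
\[
 \gamma u=\gamma\phi-S(-1)F .
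\]
Since $F\in C^0(I,L^2(\Sigma))$, \eqref{eq-order} gives $\gamma u\in C^0(I,H^1(\Sigma))$. As $\nu_R$ is Lipschitz, $F$ is locally bounded in $H^1(\Sigma)$, and hence continuous in $H^{1/2}(\Sigma)$ by interpolation. A second use of \eqref{eq-order} concludes.

(ii) This is Kato's inequality. Let $g:=\h_Ru+u$, $u_\ep:=(|u|^2+\ep^2)^{1/2}$ and $0\leq\varphi\in C_0^\infty(\R^3)$. We test the equation against the bounded $H^1$--function $\varphi u/u_\ep$ and take real parts. The surface term is nonnegative, and $\Re\big(\nabla u\cdot\nabla(\varphi\overline u/u_\ep)\big)\geq\nabla u_\ep\cdot\nabla\varphi$. Letting $\ep\to0$, we get $(1-\Delta)|u|\leq|g|$. Hence $|u|\leq(1-\Delta)^{-1}|g|\leq C\|g\|$.
\end{proof}

\section{Local well--posedness: proof of Theorem \ref{thm-local} -- item (i)}\label{sec-local}

We first solve the truncated problem
\begin{equation}\label{eq-trunc}
 i\,\partial_t\psi=-\Delta\psi+\gamma^*\nu_R(q),\qquad\psi(0)=\psi_0,\qquad R<+\infty.
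\end{equation}
Here $\psi$ is continuous in $L^2(\R^3)$ and $q$ is its trace, in the sense of Section \ref{sec-basics}. This problem is invariant under time translations and under $\psi(t)\mapsto\overline{\psi(-t)}$.

\begin{prop}\label{prop-trunc}
Let $\beta\in\R$, $\sigma>0$ and $\psi_0\in L^2(\R^3)$. Then \eqref{eq-trunc} has a unique solution on every interval containing $0$. If $\psi_0\in H^1(\R^3)$ and $\h_R\psi_0\in L^2(\R^3)$, then
\[
 \psi\in C^1\big(\R,L^2(\R^3)\big)\cap C^0\big(\R,H^1(\R^3)\big),\qquad q\in H^1_{loc}\big(\R,L^2(\Sigma)\big)\cap C^0\big(\R,H^{3/2}(\Sigma)\big).
\]
\end{prop}

In the latter case we call $\psi$ a \emph{regular} solution of \eqref{eq-trunc}.

\begin{proof}
\emph{Step (i): existence and uniqueness.} By Lemma \ref{lem-lin}, on $(0,T)$ the problem is equivalent to the charge equation
\[
 q=\Phi^*\psi_0-\SL\big(\mathbf 1_{(0,T)}\nu_R(q)\big).
\]
By item (iii) of that lemma, the right hand side is a contraction in $L^2((0,T)\times\Sigma)$ for some $T$ independent of $\psi_0$. Iterating in both time directions, we obtain a unique global solution. We also obtain, for every $T>0$ and any two solutions,
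\begin{equation}\label{eq-lipR}
 \sup_{|t|\leq T}\|\psi(t)-\widetilde\psi(t)\|+\|q-\widetilde q\|_{L^2((-T,T)\times\Sigma)}\leq C_{R,T}\|\psi_0-\widetilde\psi_0\| .
\end{equation}

\emph{Step (ii): time increments.} Let $g:=\h_R\psi_0\in L^2(\R^3)$, $q_0:=\gamma\psi_0$ and $v(t):=-i\int_0^tU_sg\,ds$. Then $i\partial_tv=-\Delta v+g$ and $\gamma v(t)=-i\int_0^t\Phi^*g\,ds$. Hence, for $0<h\leq1$,
\[
 \|v(h)\|+\|\gamma v\|_{L^2((0,h)\times\Sigma)}\leq Ch\|g\| .
\]
The function $\psi-\psi_0-v$ solves \eqref{eq-lin} with zero datum and source $f=\nu_R(q)-\nu_R(q_0)$. Thus $q-q_0=\gamma v-\SL(\mathbf 1_{(0,h)}f)$ on $(0,h)$. For small $h$ the last term can be absorbed, so that $\|q-q_0\|_{L^2((0,h)\times\Sigma)}\leq Ch$. By Lemma \ref{lem-lin}, it follows that $\|\psi(h)-\psi_0\|\leq Ch$.

\emph{Step (iii): regularity.} Applying \eqref{eq-lipR} with $\widetilde\psi=\psi(\cdot+h)$, we find that $\partial_t\psi\in L^\infty_{loc}(\R,L^2(\R^3))$ and $q\in H^1_{loc}(\R,L^2(\Sigma))$. Then $F:=\nu_R(q)$ belongs to $H^1_{loc}(\R,L^2(\Sigma))$ too. Since $\partial_t\psi$ solves the equation in \eqref{eq-lin} with source $\partial_tF$, it is continuous in $L^2(\R^3)$ by Lemma \ref{lem-lin}. Finally,
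\[
 (1-\Delta)\psi=i\partial_t\psi+\psi-\gamma^*F\in C^0\big(\R,H^{-1}(\R^3)\big).
\]
Thus $\psi$ is continuous in $H^1(\R^3)$ and $\h_R\psi=i\partial_t\psi$, and item (i) of Lemma \ref{lem-ell} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local} -- item (i)]
For $R>\|\gamma\psi_0\|_\infty$, let $\psi^R$ be the regular solution of \eqref{eq-trunc} with datum $\psi_0$. Its charge is continuous in $L^\infty(\Sigma)$. Hence $\psi^R$ is a strong solution of \eqref{eq-nls} near $t=0$, and it remains one as long as its charge is bounded by $R$.

Conversely, a strong solution has bounded charge on every compact interval. It therefore coincides there with $\psi^R$ for all large $R$, which proves uniqueness. If $T^*<+\infty$ and $|q|\leq R-1$ on $[0,T^*)\times\Sigma$, then $\psi^R$ extends $\psi$ beyond $T^*$, a contradiction.
\end{proof}

\section{Conservation laws: proof of Theorem \ref{thm-local} -- item (ii)}\label{sec-cons}

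By the previous section, it is enough to prove the following result.

\begin{prop}\label{prop-cons}
Regular solutions of \eqref{eq-trunc} preserve $M$ and $E_R$.
\end{prop}

\begin{proof}
For the mass, $\frac{d}{dt}\|\psi\|^2=2\Im\la\h_R\psi,\psi\ra=0$. For the energy, let $F:=\nu_R(q)$. The equation gives
\[
 D_h\|\nabla\psi\|^2(t)=\Re\big\la i\partial_t\psi(t+h)+i\partial_t\psi(t),D_h\psi(t)\big\ra-\Re\big\la F(t+h)+F(t),D_hq(t)\big\ra .
\]
Divide by $h$ and let $h\to0$. The first term tends to $2\Re\la i\partial_t\psi,\partial_t\psi\ra=0$. The second one tends, in $L^1_{loc}(\R)$, to $-2\Re\la F,\partial_tq\ra=-\frac{d}{dt}\int_\Sigma N_R(q)$.
\end{proof}

\section{Global well--posedness: proofs of Theorems \ref{thm-global}, \ref{thm-energy} and \ref{thm-flat}}\label{sec-global}

In this section $\beta>0$. The difference of two regular solutions of \eqref{eq-trunc} solves \eqref{eq-lin} with $f=\nu_R(q)-\nu_R(\widetilde q)$. By Lemma \ref{lem-alg}, it satisfies \eqref{eq-hyp} on any compact interval $I$, with $V=V_I+\widetilde V_I$. Here
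\[
 V_I:=\beta L^2\min(\M_I,R)^{2\sigma},\qquad\M_I(x):=\sup_{t\in I}|q(t,x)|,
\]
and $\widetilde V_I$ is defined in the same way from $\widetilde q$.

\subsection{A maximal estimate for the charge}

Let $\sigma<2$. Then we can choose $m$ in \eqref{eq-exp} so that
\begin{equation}\label{eq-m}
 \frac32<m<1+\frac1\sigma .
\end{equation}
This is the only place where the bound on $\sigma$ is needed.

\begin{prop}\label{prop-max}
Let $0<\sigma<2$ and $E_0>0$. There exist $C_0>0$ and $T_0\in(0,1)$, \emph{independent of $R$}, with $2C_0T_0^{c/2}\leq\ep_0$ and with the following property. Every regular solution of \eqref{eq-trunc} with $E_R[\psi_0]\leq E_0$ satisfies $\|V_I\|_m\leq C_0$ for all intervals $I$ of length $T_0$.
\end{prop}

\begin{proof}
All constants below depend only on $E_0,\beta,\sigma,m,\Sigma$. Define
\[
 \A(T):=\sup_{|I|=T}\|V_I\|_m .
\]
Then $\A(nT)\leq n\A(T)$ for $n\in\mathbb N$ and, thanks to the truncation, $\A$ is a bounded function. We claim that there exists $C_0$ such that
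\begin{equation}\label{eq-claim}
 T\leq\tfrac18\quad\text{and}\quad(8T)^{c/2}\A(8T)\leq\ep_0\qquad\Longrightarrow\qquad\A(T)\leq C_0 .
\end{equation}
By time translation and Proposition \ref{prop-cons}, it suffices to estimate $V_I$ for $I=[0,T]$. We do so in the first three steps.

\emph{Step (i): increments of the charge.} By mass conservation,
\[
 \|\psi(h)-\psi_0\|^2=-2\Re\int_0^h\la\partial_t\psi,\psi_0\ra\,dt .
\]
Since $|\nu_R|$ increases with the modulus, $|\nu_R(a)||b|\leq|\nu_R(a)||a|+|\nu_R(b)||b|$. Hence Lemma \ref{lem-alg} and energy conservation give
\[
 |\la\partial_t\psi,\psi_0\ra|\leq\|\nabla\psi\|\|\nabla\psi_0\|+\int_\Sigma|\nu_R(q)||q(0)|\leq C .
\]
Thus $\|\psi(h)-\psi_0\|^2\leq Ch$.

For $0<h\leq T$ we apply Proposition \ref{prop-stab} to $w=D_h\psi$ on $[0,7T]$, with $V=V_{[0,8T]}$. Let $W:=W_R(q)$. From \eqref{eq-stab1}, \eqref{eq-stab2} and Lemma \ref{lem-alg} we get
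\begin{equation}\label{eq-incr}
 \sup_t\|W(t)\|\leq C,\qquad\int_0^{6T}\|D_hW\|^2\,dt\leq Ch,\qquad\int_0^{6T}\|D_h^2q\|^2\,dt\leq Ch^{1+c}.
\end{equation}

\emph{Step (ii): time averages.} Let $A_hg(t):=h^{-1}\int_t^{t+h}g$ and $B_h:=2A_h-A_{2h}$. From $A_{2h}=A_h(1+\frac12D_h)$ and $D_{2h}=2D_h+D_h^2$ one finds
\begin{equation}\label{eq-avg}
 A_{2h}-A_h=\tfrac12A_hD_h,\qquad B_{2h}-B_h=-A_h\big(1+\tfrac14D_h\big)D_h^2 .
\end{equation}
Moreover, for $t\in I$ and $h\leq T$,
\begin{equation}\label{eq-CS}
 |A_hg(t)|+|A_hD_hg(t)|\leq3h^{-1/2}\|g\|_{L^2(0,3T)} .
\end{equation}
Set $h_j:=2^{-j}T$ and, for $J\geq1$,
\[
 Z_J(x):=\sup_{t\in I}A_{h_{J-1}}W(t,x),\qquad Y_J(x):=\sup_{t\in I}|q(t,x)-B_{h_J}q(t,x)| .
\]
Since $q$ is continuous, we have the pointwise identities
\[
 A_{h_{J-1}}W=A_TW+\sum_{j=1}^{J-1}(A_{h_j}-A_{2h_j})W,\qquad q-B_{h_J}q=\sum_{j>J}(B_{h_j}-B_{2h_j})q .
\]
We estimate each term by \eqref{eq-avg} and \eqref{eq-CS} at fixed $x$, and then take the $L^2(\Sigma)$--norm. By \eqref{eq-incr},
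\begin{equation}\label{eq-ZY}
 \|Z_J\|\leq CJ,\qquad\|Y_J\|\leq C\sum_{j>J}h_j^{c/2}\leq C2^{-cJ/2}.
\end{equation}

\emph{Step (iii): level sets.} Let $2\leq\lambda\leq R$. Then $|q|\leq\lambda+\lambda^{-\sigma}W$. Since $|B_hq|\leq5A_{2h}|q|$, we obtain
\[
 \M_I\leq5\lambda+5\lambda^{-\sigma}Z_J+Y_J .
\]
By Chebyshev's inequality and \eqref{eq-ZY},
\[
 \big|\{\M_I>7\lambda\}\big|\leq CJ^2\lambda^{-2\sigma-2}+C2^{-cJ}\lambda^{-2}.
\]
Choosing $J=\lceil(2\sigma/c)\log_2\lambda\rceil$, we conclude that
\[
 \big|\{\min(\M_I,R)>7\lambda\}\big|\leq C\lambda^{-2\sigma-2}(\log\lambda)^2,\qquad\forall\lambda\geq2,
\]
the set being empty when $\lambda>R$. As $2\sigma m<2\sigma+2$ by \eqref{eq-m}, this gives $\|V_I\|_m\leq C_0$ and proves \eqref{eq-claim}.

\emph{Step (iv): conclusion.} Fix $T_0\leq1/8$ such that $16C_0(8T_0)^{c/2}\leq\ep_0$, and let $T_n:=2^{-n}T_0$. Since $\A$ is bounded, \eqref{eq-claim} gives $\A(T_n)\leq C_0$ for all sufficiently large $n$ (depending on $R$). If $\A(T_{n+1})\leq C_0$, then $\A(8T_n)\leq16C_0$, and so $\A(T_n)\leq C_0$, again by \eqref{eq-claim}. By downward induction, $\A(T_0)\leq C_0$.
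\end{proof}

\subsection{Strong solutions: proof of Theorem \ref{thm-global}}

\begin{proof}[Proof of Theorem \ref{thm-global} -- item (i)]
Let $\psi_0,\widetilde\psi_0\in\D$ have energy at most $E_0$, and let $R$ exceed the sup--norm of their traces. By Proposition \ref{prop-max}, Proposition \ref{prop-stab} applies to $\psi^R-\widetilde\psi^R$ on every interval of length $T_0$. Iterating, and using time reversal, we get
\[
 \|\psi^R(t)-\widetilde\psi^R(t)\|\leq(3+4L)^{1+|t|/T_0}\|\psi_0-\widetilde\psi_0\|,\qquad\forall t\in\R .
\]
The same estimate holds with $\psi^R(\cdot+h)$ in place of $\widetilde\psi^R$. Dividing by $h$ and letting $h\to0$,
\[
 \|\h_R\psi^R(t)\|=\|\partial_t\psi^R(t)\|\leq(3+4L)^{1+|t|/T_0}\|\h\psi_0\| .
\]
By item (ii) of Lemma \ref{lem-ell} and mass conservation, the charge of $\psi^R$ is bounded on $[-T,T]\times\Sigma$ by a constant which depends on $T$ and $\psi_0$, but not on $R$. For $R$ larger than this constant, $\psi^R$ is a strong solution of \eqref{eq-nls} on $[-T,T]$. Since $T$ is arbitrary, the solution is global and \eqref{eq-lip} holds.
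\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global} -- item (ii)]
Assume that $T^*<+\infty$ and that $\M:=\sup_{0\leq t<T^*}|q(t,\cdot)|$ belongs to $L^s(\Sigma)$ for some $s>3\sigma$. Choose $m\in(3/2,2)$ with $2\sigma m\leq s$. By Lemma \ref{lem-alg} with $R=+\infty$, the function $D_h\psi$ satisfies \eqref{eq-hyp} on $[0,T^*-2h]$, with $V=\beta L^2\M^{2\sigma}\in L^m(\Sigma)$. Proposition \ref{prop-stab} then applies on a number of subintervals independent of $h$. Letting $h\to0$, we see that $\|\partial_t\psi\|$ is bounded on $[0,T^*)$. By Lemma \ref{lem-ell}, $q$ is bounded too, which contradicts Theorem \ref{thm-local}.
\end{proof}

\subsection{The energy space: proof of Theorem \ref{thm-energy}}

As in \cite{CH}, we use the Radon--Riesz property to improve the convergence. Precisely, weak lower semicontinuity of the two terms of $E$ and uniform convexity give the following fact.
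\begin{itemize}
\item[$(*)$] If $u_n\to u$ in $L^2(\R^3)$ and $E[u_n]$ is bounded, then $u\in\X$ and $E[u]\leq\liminf E[u_n]$. If also $\limsup E[u_n]\leq E[u]$, then $u_n\to u$ in $\X$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-energy}]
Given $u\in\X$, let $u_n$ minimize $E[v]+n\|v-u\|^2$ over $v\in\X$. Then $E[u_n]\leq E[u]$ and $u_n\to u$ in $L^2(\R^3)$, so $u_n\to u$ in $\X$ by $(*)$. The Euler--Lagrange equation reads $\h u_n=n(u-u_n)$. Hence $u_n\in\D$ by Lemma \ref{lem-ell}, and $\D$ is dense in $\X$.

Let $\F_t$ be the flow on $\D$. By \eqref{eq-lip}, $\F_tu_n$ converges in $L^2(\R^3)$, locally uniformly in $t$. The limit, which we call $\F_tu$, is the same for every sequence in $\D$ with bounded energy converging to $u$ in $L^2(\R^3)$. Mass conservation and the first estimate in \eqref{eq-lip} pass to the limit. So does the group law, since $\F_tu_n$ is an admissible sequence for $\F_tu$.

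By $(*)$, $E[\F_tu]\leq E[u]$. Applying this inequality to $\F_{-t}$ and $\F_tu$, we get equality. If $t_n\to t$ and $v_n\to u$ in $\X$, then $\F_{t_n}v_n\to\F_tu$ in $L^2(\R^3)$ and the energies converge. Hence the convergence holds in $\X$, again by $(*)$. In particular $\F_tu_n\to\F_tu$ in $\X$ locally uniformly in $t$, which allows us to pass to the limit in the equation.
\end{proof}

\subsection{The flat case: proof of Theorem \ref{thm-flat}}

\begin{proof}[Proof of Theorem \ref{thm-flat}]
When $\Sigma=\R^2\times\{0\}$, the operator $S(z)$ is the Fourier multiplier on $\R^2$ with symbol
\begin{equation}\label{eq-flatsymbol}
 \frac1{2\pi}\int_\R\frac{d\zeta}{|\xi|^2+\zeta^2-z}=\frac1{2\sqrt{|\xi|^2-z}} .
\end{equation}
Its real part is nonnegative, its modulus is at most $\frac12\big||\xi|^2-\Re z\big|^{-1/2}$, and \eqref{eq-order} holds. Let $f$ be supported in $(0,T)\times\Sigma$, and let $\widetilde f$ be its Fourier transform in all variables. Splitting at $\big||\xi|^2-\omega\big|=1/T$ for each $\xi$, we get
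\[
 \iint\big||\xi|^2-\omega\big|^{-1/2}|\widetilde f(\omega,\xi)|^2\,d\omega\,d\xi\leq CT^{1/2}\|f\|^2 .
\]
Hence $\SL$ defines an operator on $L^2((0,T)\times\Sigma)$ of norm at most $CT^{1/2}$, and $\Re\la\SL f,f\ra\geq0$. Moreover,
\[
 \|\Phi f\|^2=\iint\big|\widetilde f(|\xi|^2+\zeta^2,\xi)\big|^2\,d\zeta\,d\xi=2\Im\la\SL f,f\ra .
\]
With these bounds in place of \eqref{eq-GS}, the proof of Lemma \ref{lem-lin} gives \eqref{eq-Phi} and items (ii) and (iii), with $\SL$, $\Phi$ and $\Phi^*$ restricted to bounded time intervals. Only these facts and \eqref{eq-order} were used in Lemma \ref{lem-ell} and in Sections \ref{sec-local} and \ref{sec-cons}. So Theorem \ref{thm-local} holds.

Let now $w$ be the difference of two strong solutions on an interval $[0,T]$ of any length. Since $\Re\la\SL f,f\ra\geq0$, identity \eqref{eq-pair} and Lemma \ref{lem-alg} give
\[
 \mathcal I\leq\|w_0\|\|\Phi f\|,\qquad\tfrac12\|\Phi f\|^2\leq\|w_0\|\|\Phi f\|+L\mathcal I .
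\]
Therefore $\|w(T)\|\leq(3+2L)\|w_0\|=(4\sigma+5)\|w_0\|$. Taking $w=D_h\psi$ and letting $h\to0$, we get $\|\h\psi(t)\|\leq(4\sigma+5)\|\h\psi_0\|$. By Lemma \ref{lem-ell} the charge stays bounded, so that $T^*=+\infty$, and $T_*=+\infty$ by time reversal. The proof of Theorem \ref{thm-energy} is unchanged.
\end{proof}

\appendix

\section{Almost positivity: proof of Proposition \ref{prop-pos}}\label{app}

Fix a smooth function $\chi:[0,+\infty)\to[0,1]$ with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[4,+\infty)$. For $k\geq1$ and $\theta>0$, let $K_{\leq\theta}$ be the operator with kernel $\chi(r/\theta)\cos(kr)/4\pi r$. Set $K_\theta:=K_{\leq\theta}-K_{\leq\theta/2}$. Its kernel is supported in $\theta\leq r\leq4\theta$.

\begin{lem}\label{lem-osc}
There exists $\theta_0>0$ such that, for $k\geq1$ and $\theta\leq\theta_0$,
\[
 \|K_\theta\|_{2\to2}+\|K_{\leq\theta}\|_{2\to2}\leq C(\theta/k)^{1/2}.
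\]
The same holds with $\R^2$ in place of $\Sigma$.
\end{lem}

\begin{proof}
By dyadic summation it suffices to estimate $K_\theta$. If $k\theta\leq1$, the Schur test gives the bound $C\theta\leq C(\theta/k)^{1/2}$.

Let $k\theta>1$. By the support of the kernel and a covering with bounded overlap, it suffices to consider functions supported in a ball $B(a,\theta)$, with $a\in\Sigma$. After a rigid motion, near $a$ the surface is parametrized by $a+\theta(u,g(u))$, $|u|\leq10$, with $\|g\|_{C^N}\leq C_N\theta$ for every $N$. In these coordinates the operator is $\theta$ times a sum of two operators with kernels
\[
 e^{\pm ik\theta\varphi(u,v)}b(u,v),\qquad\varphi(u,v):=\big(|u-v|^2+(g(u)-g(v))^2\big)^{1/2}.
\]
After inserting smooth cutoffs, $b$ is bounded in $C^N$ and supported in a fixed compact set, on which $|u-v|\geq1/2$. There $\varphi=|u-v|+O(\theta^2)$ in $C^N$.

Split $b$ smoothly into two parts, supported where $|u_1-v_1|\geq1/4$ and where $|u_2-v_2|\geq1/4$. On the first one
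\[
 |\partial_{u_2}\partial_{v_2}\varphi|=\frac{(u_1-v_1)^2}{|u-v|^3}+O(\theta^2)\geq c_1>0,
\]
provided that $\theta_0$ is small. We now use H\"ormander's theorem \cite{H}: an operator on $L^2(\R)$ with kernel $e^{i\lambda\varphi}b$, where $\varphi$ is real and smooth, $b\in C_0^\infty$ and the mixed derivative of $\varphi$ is bounded away from zero on the support of $b$, has norm at most $C|\lambda|^{-1/2}$. The constant is uniform when these data vary in bounded families. We apply it in $(u_2,v_2)$, with $(u_1,v_1)$ frozen, and then use the Cauchy--Schwarz inequality in $v_1$. This gives the bound $C\theta(k\theta)^{-1/2}$. The second part is symmetric.
\end{proof}

\begin{lem}\label{lem-chart}
Let $a\in\Sigma$ and let $\rho>0$ be small. There exist a chart $\pi:\Sigma\cap B(a,\rho)\to\R^2$ and a function $\mu=1+O(\rho^2)$ such that
\[
 |\pi(x)-\pi(y)|=\mu(x)\mu(y)\,r\,\big(1+O(r^2)\big),\qquad\forall x,y\in\Sigma\cap B(a,\rho).
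\]
The constants are uniform in $a$ and $\rho$.
\end{lem}

\begin{proof}
Cover $\Sigma$ by finitely many isothermal parametrizations, that is, smooth maps $X$ defined on discs of $\C$ with $|dX(z)\zeta|=e^{u(z)}|\zeta|$ (e.g., \cite{C}). For small $\rho$, the set $\Sigma\cap B(a,\rho)$ lies well inside one of these charts. A Taylor expansion at the midpoint of $z$ and $z'$ gives
\begin{equation}\label{eq-mid}
 |X(z)-X(z')|=e^{(u(z)+u(z'))/2}\,|z-z'|\,\big(1+O(|z-z'|^2)\big).
\end{equation}
Let $\ell$ be an affine holomorphic function whose real part is the first order Taylor polynomial of $u$ at $X^{-1}(a)$, and let $\widetilde X$ be a primitive of $e^\ell$. Then $\widetilde X$ satisfies \eqref{eq-mid} with $\Re\ell$ in place of $u$. It suffices to take $\pi:=\widetilde X\circ X^{-1}$ and $\mu:=e^{(\Re\ell-u)/2}\circ X^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-pos}]
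If $\omega\leq0$, take $P:=S(\omega)$ and $Q:=0$, and use \eqref{eq-GS}. If $\omega=k^2$ with $0<k\leq k_0$, take $P:=S(0)$. The kernel of $Q$ is then bounded by $k_0/4\pi$.

Let $k>k_0$, with $k_0$ large. We may assume that $\theta_0$ is a power of $2$, and we let $\rho$ be the power of $2$ such that $\rho\leq k^{-1/3}<2\rho$. Choose real functions $\phi_j$ on $\Sigma$, supported in balls $B(a_j,\rho)$ with bounded overlap, such that $\sum_j\phi_j^2=1$ and $|\phi_j(x)-\phi_j(y)|\leq Cr/\rho$. Let $\pi_j,\mu_j$ be given by Lemma \ref{lem-chart} at $a_j$, and let $r_j:=|\pi_j(x)-\pi_j(y)|$. We define $P$ as the operator with kernel
\[
 P(x,y):=\sum_j\phi_j(x)\mu_j(x)\,\frac{\cos(kr_j)}{4\pi r_j}\,\mu_j(y)\phi_j(y).
\]
All the choices depend on $k$ only through $\rho$, so $P$ is piecewise continuous in $\omega$.

\emph{Step (i): properties of $P$.} Letting $z\to k^2$ in \eqref{eq-flatsymbol}, we find, for compactly supported $g\in L^2(\R^2)$ with unitary Fourier transform $\widetilde g$,
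\[
 \iint\frac{\cos(k|u-v|)}{4\pi|u-v|}\,g(v)\overline{g(u)}\,du\,dv=\int_{|\xi|>k}\frac{|\widetilde g(\xi)|^2}{2\sqrt{|\xi|^2-k^2}}\,d\xi\geq0 .
\]
Reading the $j$--th term of $P$ in the chart $\pi_j$, we deduce that $P\geq0$. Moreover, on the support of that term $r_j\leq4\rho$, so we can insert the factor $\chi(r_j/2\rho)$. The planar case of Lemma \ref{lem-osc} then gives
\[
 \la Pg,g\ra\leq C(\rho/k)^{1/2}\sum_j\|\phi_jg\|^2\leq Ck^{-2/3}\|g\|^2 .
\]

\emph{Step (ii): the remainder near the diagonal.} Let $Q_0:=K_{\leq\rho}-P$. By Lemma \ref{lem-osc} and Step (i), $\|Q_0\|_{2\to2}\leq Ck^{-2/3}$. We claim that the kernel of $Q_0$ is bounded by $Ck^{1/3}$. Indeed, on the support of $\phi_j(x)\phi_j(y)$, Lemma \ref{lem-chart} gives
\[
 \bigg|\mu_j(x)\mu_j(y)\frac{\cos(kr_j)}{r_j}-\frac{\cos(kr)}{r}\bigg|
 \leq\bigg|\frac{\mu_j(x)\mu_j(y)}{r_j}-\frac1r\bigg|+\frac{k|r_j-r|}{r}\leq C(r+k\rho^2)\leq Ck^{1/3},
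\]
and $\sum_j|\phi_j(x)\phi_j(y)|\leq1$. It remains to bound
\[
 \frac1r\Big|\chi(r/\rho)-\sum_j\phi_j(x)\phi_j(y)\Big| .
\]
For $r\leq2\rho$, this equals $\frac1{2r}\sum_j(\phi_j(x)-\phi_j(y))^2\leq Cr/\rho^2\leq C/\rho$. For $r>2\rho$ the sum vanishes, and the bound $C/\rho$ is immediate. This proves the claim.

By the Riesz--Thorin theorem, any operator $K$ satisfies
\begin{equation}\label{eq-RT}
 \|K\|_{p'\to p}\leq\|K\|_{2\to2}^{2/p}\,\|K\|_{1\to\infty}^{1-2/p}.
\end{equation}
Hence $\|Q_0\|_{p'\to p}\leq Ck^{1/3-2/p}=C\omega^{-c}$.

\emph{Step (iii): the remainder away from the diagonal.} With $\theta$ ranging over powers of $2$,
\[
 Q:=\Re S(k^2)-P=Q_0+\sum_{\rho<\theta\leq\theta_0}K_\theta+Q_\infty,\qquad Q_\infty:=\Re S(k^2)-K_{\leq\theta_0}.
\]
The kernel of $K_\theta$ is bounded by $C/\theta$. Since $p>3$, Lemma \ref{lem-osc} and \eqref{eq-RT} yield
\[
 \sum_{\rho<\theta\leq\theta_0}\|K_\theta\|_{p'\to p}\leq Ck^{-1/p}\sum_{\theta>\rho}\theta^{3/p-1}\leq Ck^{1/3-2/p}=C\omega^{-c}.
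\]
Finally, $Q_\infty$ has a uniformly bounded kernel, and $\|Q_\infty\|_{2\to2}\leq C\omega^{-1/5}$ by \eqref{eq-GS} and Lemma \ref{lem-osc}. Therefore $\|Q_\infty\|_{p'\to p}\leq C\omega^{-2/(5p)}\leq C\omega^{-c}$, because $p>4$.
\end{proof}

\end{document}
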